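# Exact Asymptotics of the Joint Mass Distributions in the Takayasu Model in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that $n$ sites of the Takayasu aggregation model carry prescribed large masses. The result holds for every $n$ and in every dimension, both in the steady state and during the approach to it. It is pointwise in the masses and assumes no scaling. For consecutive sites in one dimension, the steady state probability is homogeneous of degree $-[4n/3+n(n-1)/6]$. In two dimensions it decays as $m^{-3n/2}(\ln m)^{n-n^2/2}$, and in higher dimensions as $m^{-3n/2}$. This proves, for the Takayasu model, the multiscaling predicted by Connaughton, Rajesh and Zaboronski. For $d\ge2$ we find the scaling function in closed form, the exact amplitude of the single site distribution, and the large time behavior of equal-time mass correlations of every order.

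## I. Introduction

Driven many particle systems often settle into steady states with power law statistics. One exponent need not describe such a state: as in turbulence, each order of correlation may have its own. There are few lattice models for which the whole hierarchy can be derived from the dynamics.

The Takayasu model (TM) [1] is a natural candidate. Its masses hop and merge while fresh mass is supplied everywhere. It is equivalent to Scheidegger's river network and closely related to directed sandpiles and the voter model [2]. Rajesh and Majumdar [3] computed its two point mass correlations in all dimensions, and deduced from the variance that the upper critical dimension is $2$. To pass from the variance to the mass distribution they had to assume a scaling form. The joint distribution at several sites was later studied by a nonrigorous renormalization group method [4].

In this paper we derive the large mass asymptotics of these joint distributions. Section II defines the model, reviews earlier work and lists the results. Section III contains the estimates common to all dimensions and reduces the problem to two statements. We prove them for $d=1$ in section IV and for $d\ge2$ in section V. Section VI is a summary.

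## II. Model and Results

### A. Takayasu Model

We use parallel dynamics on $\mathbb Z^d$. At each time step every site $y$ independently draws an arrow to $y+\omega$, where $\omega$ has law $q$. Let $I_{yx}=1$ if this arrow points to $x$, and $I_{yx}=0$ otherwise. Then

$$m_x(t+1)=1+\sum_y I_{yx}\,m_y(t),\qquad m_x(0)=0. \tag{1}$$

For $d\ge2$, $q$ is any law with finite support such that differences of points in the support generate $\mathbb Z^d$, and $x_1,\dots,x_n$ are any fixed distinct sites. For $d=1$ we take $q(0)=q(1)=1/2$, as in [3], and $x_i=i$. We study

$$P_n(m_1,\dots,m_n;t)=\Pr\big(m_{x_i}(t)=m_i,\ i=1,\dots,n\big), \tag{2}$$

where $t=\infty$ denotes the steady state.

### B. Earlier Results

In one dimension $P_1(m;\infty)$ decays as $m^{-4/3}$ [1]. Swift et al. [5] used a scaling ansatz to obtain $m^{-3/2}(\ln m)^{1/2}$ in $d=2$ and $m^{-3/2}$ above. Ref. [3] found that $\langle m^2\rangle$ grows as $t^{5/2}$, $t^3/\ln t$ and $t^3$ in the three cases.

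The mass at a site is the space-time volume of a voter model cluster. For the continuous time voter model, the results of [6–8] lead to the asymptotics of the Laplace transform of this volume; see Durrett and Moseley [9]. This controls the integrated tail at one site. It gives neither the probability of an individual mass nor the joint law at several sites.

Connaughton, Rajesh and Zaboronski [4] studied a continuous time variant with a finite reaction rate. They predicted that the steady state $n$-point distribution is homogeneous of degree $-\tau_n$, with

$$\tau_n=\frac{2d+2}{d+2}\,n+\frac{\epsilon}{d+2}\,\frac{n(n-1)}2+O(\epsilon^2),\qquad \epsilon=2-d, \tag{3}$$

and that in $d=2$ it behaves as

$$m^{-3n/2}(\ln m)^{\,n-n^2/2}. \tag{4}$$

They obtained $\tau_2=3$ from flux conservation and a scaling form. Their simulations for $n=3,4$ indicated that the $O(\epsilon^2)$ terms are small or zero in $d=1$. Welinder et al. [10] computed the two point moments in $d=1$ and estimated higher ones numerically. Rigorous multiscaling results exist for occupation probabilities of coalescing walks without masses or injection, in $d=1$ [11] and $d=2$ [12]. We know of no proof of Eq. (3) for general $n$ in $d=1$, or of Eq. (4).

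### C. New Results

Let $D_s$ be the difference of two independent $q$-walks. Let $\gamma(s)$ be the probability that $D$, started at $0$, does not return to $0$ within $s$ steps. Then $\gamma(s)$ is of order $s^{-1/2}$ in $d=1$ and tends to a constant $\gamma>0$ in $d\ge3$. In $d=2$,

$$\gamma(s)=\frac{1}{\kappa\ln s}\Big[1+O\Big(\frac{\ln\ln s}{\ln s}\Big)\Big],\qquad \kappa=\frac1{4\pi\sqrt{\det\Sigma}}, \tag{5}$$

where $\Sigma$ is the covariance matrix of $q$.

Let $e_s$ be the probability that $n$ independent walks with steps $-\omega$, started at $x_1,\dots,x_n$, do not meet up to time $s$. We write $\simeq$ when a ratio tends to $1$. There is a constant $c(\mathbf x)>0$ such that

$$e_s\simeq c(\mathbf x)(\ln s)^{-n(n-1)/2}\quad(d=2),\qquad e_s\to c(\mathbf x)\quad(d\ge3). \tag{6}$$

To a time scale $T$ we attach a mass scale $M$ and a probability scale $Z$:

$$\begin{aligned}M&=T^{3/2},& Z&=T^{-n(n+1)/4}&&(d=1),\\ M&=\tfrac12\gamma(T)T^2,& Z&=(T/M)^n e_T&&(d\ge2).\end{aligned} \tag{7}$$

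**(1) Scaling form.** Let $T\to\infty$ with $m_i/M\to a_i\in(0,\infty)$ and $t/T\to\zeta\in(0,\infty]$, where $t=\infty$ is allowed. Then

$$\frac{M^n}{Z}\,P_n(m_1,\dots,m_n;t)\longrightarrow\Phi_n(a_1,\dots,a_n;\zeta), \tag{8}$$

and $\Phi_n$ is smooth in $\mathbf a$ and strictly positive.

**(2) One dimension.** Here $\Phi_n$ is the density of the $n$ areas between $n+1$ coalescing Brownian motions issued from one point, under the measure defined in section IV-A. In the steady state, Eq. (8) reads

$$P_n\simeq M^{-\tau_n}\Phi_n(\mathbf a;\infty),\qquad \tau_n=\frac{4n}3+\frac{n(n-1)}6. \tag{9}$$

Thus the first order expression in Eq. (3) is exact at $d=1$ for all $n$.

**(3) Two and higher dimensions.** Here $\Phi_n=\prod_i g(a_i,\zeta)$, where, with $k_j=(j+\frac12)\pi$,

$$g(a,\zeta)=\frac2{\zeta^3}\sum_{j\ge0}k_j^2e^{-k_j^2a/\zeta^2},\qquad g(a,\infty)=\frac{a^{-3/2}}{2\sqrt\pi}. \tag{10}$$

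In particular, in the steady state,

$$P_1(m)\simeq\frac{(\ln m)^{1/2}}{4\pi(\det\Sigma)^{1/4}\,m^{3/2}}\quad(d=2),\qquad P_1(m)\simeq\frac{1}{\sqrt{2\pi\gamma}\;m^{3/2}}\quad(d\ge3), \tag{11}$$

$$P_n\simeq c(\mathbf x)\prod_iP_1(m_i)\times\begin{cases}(\frac12\ln M)^{-n(n-1)/2},&d=2,\\ 1,&d\ge3.\end{cases} \tag{12}$$

This proves Eq. (4) and supplies its dependence on the mass ratios.

**(4) Correlations of all orders.** For $d\ge2$, integers $l_i\ge1$ and $t\to\infty$,

$$\Big\langle\prod_i m_{x_i}(t)^{l_i}\Big\rangle\simeq e_t\prod_i\bigg[2\,l_i!\,t\,\Big(\frac{\gamma(t)t^2}2\Big)^{l_i-1}\sum_{j\ge0}k_j^{-2l_i}\bigg]. \tag{13}$$

The case $n=1$, $l_1=2$ gives $\langle m^2\rangle\simeq\gamma(t)t^3/3$, the growth law found in [3].

## III. Estimates in Arbitrary Dimensions

Below, $c$ and $C$ are positive constants. They may depend on $q$, the sites, a test function, a lower bound on $t/T$, and the order $k$ of an estimate. We write $f\asymp g$ if $cg\le f\le Cg$.

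Put $\nu(s)=\sum_{r=0}^s\gamma(r)$, the mean number of sites visited by $D$ up to time $s$. In every dimension $\nu(s)\asymp s\gamma(s)$ and $M\asymp T\nu(T)$. Also $\nu(r)/\nu(T)\le C(r/T)^{1/2}$ for $1\le r\le T$.

### A. Basins

We call the number of steps before the time of observation the *depth*. The basin $A_s(x)$ is the set of sites at depth $s$ whose arrows lead to $x$ at depth $0$. Let $N_s(x)=|A_s(x)|$, and let $\mathcal F_s$ be the information in the first $s$ layers of arrows. Basins of distinct sites are disjoint. We realize the masses as $m_x(t)=\sum_{s<t}N_s(x)$, so that

$$m_x(t)=m_x(s)+\sum_{y\in A_s(x)}m'_y(t-s),\qquad N_{s+r}(x)=\sum_{y\in A_s(x)}N'_r(y). \tag{14}$$

Primed fields are built from the deeper arrows. They are copies of the original fields, independent of $\mathcal F_s$. Since $\langle N_r\rangle=1$, $N_s(x)$ is a martingale in $s$.

Paths that end at distinct sites are disjoint. Hence

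$$Q_s(\mathbf y):=\Pr\big(y_i\in A_s(x_i)\text{ for all }i\big) \tag{15}$$

is the probability that the $n$ walks defining $e_s$ reach $\mathbf y$ without meeting. In particular $\sum_{\mathbf y}Q_s(\mathbf y)=e_s$.

### B. Negative Association

A family of random variables is negatively associated (NA) if increasing functions of disjoint subfamilies have nonpositive covariance. The indicators $I_{yx}$ are NA, because exactly one of them equals $1$ for each $y$, and different $y$ are independent [13].

The field $m_x(t)$ is NA, by induction in Eq. (1). Let $f$ and $g$ be increasing functions of the new masses on disjoint sets $U$ and $V$. Given the arrows, they are increasing functions of disjoint sets of old masses. So $\langle fg|I\rangle\le\langle f|I\rangle\langle g|I\rangle$. The two factors are increasing functions of $\{I_{yx}\}_{x\in U}$ and $\{I_{yx}\}_{x\in V}$ respectively. Averaging gives $\langle fg\rangle\le\langle f\rangle\langle g\rangle$.

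The same proof applies to $N_s(x)$, and the property passes to $t=\infty$. For distinct $y_i$ and increasing $f_i\ge0$, it follows that

$$\Big\langle\prod_if_i(m_{y_i})\Big\rangle\le\prod_i\langle f_i(m_{y_i})\rangle. \tag{16}$$

We also use Shao's theorem [14]: the mean of a convex function of a sum of NA variables is at most its value for independent variables with the same marginals. The inequalities of Chebyshev, Chernoff and Rosenthal therefore hold for such sums.

### C. Non-collision Probabilities

Eq. (6) in $d=2$ is due to Cox, Merle and Perkins [15] for symmetric continuous time walks; see also [12]. We give a proof for our walks.

Let $u_v(z)=\Pr(D_v=z|D_0=0)$. Decomposing by the last visit to the origin gives

$$\Pr_z\big(D\text{ visits }0\text{ during }(s_1,s_2]\big)=\sum_{s_1<v\le s_2}u_v(z)\,\gamma(s_2-v). \tag{17}$$

In $d=2$ the local limit theorem [16] gives $u_v(z)\le C/(v+|z|^2)$ and $u_v(z)=(\kappa/v)[1+O((1+|z|^2)/v)]$. The identity $\sum_{v\le s}u_v(0)\gamma(s-v)=1$, used at times $s$ and $\lceil s\ln s\rceil$, yields Eq. (5). Then Eq. (17) gives, for $z\neq0$,

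$$\Pr_z(D\text{ visits }0\text{ by time }s)\le C\,\frac{1+\ln_+(s/|z|^2)}{\ln s}. \tag{18}$$

*Lower bound.* The walks can separate at linear speed with positive probability. To see this, order them by a generic linear functional and enlarge the gaps in turn, using two different steps. For $d\ge3$, transience now proves Eq. (6).

For $d=2$, take $s_{j+1}=\lceil s_j^{1+\delta}\rceil$ with $\delta$ small and $s_0$ large. Suppose that all squared distances at time $s_j$ exceed $s_j^{1-\delta}$. By Eq. (18) and the local limit theorem, with probability at least $1/2$ there is no meeting until $s_{j+1}$ and the same condition holds then. Hence $e_s\ge c(\ln s)^{-C}$.

*Recursion.* Put $L=\ln s$, $\varepsilon=\ln L/L$ and $u=\lfloor sL^{-2B}\rfloor$, with $B$ large. Outside an event of probability $O(L^{-B})$, all squared distances at time $u$ lie in $[sL^{-3B},sL^{-B}]$. Let $H_\alpha$ be the first meeting time of the pair $\alpha$ after $u$. From such a configuration, Eq. (18) gives $\Pr(H_\alpha\le2s)=O(\varepsilon)$.

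By Eq. (17), the pair meets during $(s,2s]$ with probability $\ln2/L+O(\varepsilon^2)$. It meets during both $(u,s]$ and $(s,2s]$ with probability $O(\varepsilon^2)$. Indeed, a meeting in $(s-s/L^2,s]$ has probability $O(L^{-2})$, and after an earlier meeting Eq. (17) bounds the probability of another in $(s,2s]$ by $O(\varepsilon)$. Thus

$$\Pr(s<H_\alpha\le2s)=\ln2/L+O(\varepsilon^2).$$

A second pair $\beta$ contains a walk that is independent of $H_\alpha$ and of the other walks. So the squared distance of $\beta$ at time $H_\alpha$ exceeds $sL^{-3B}$, outside an event of probability $O(L^{-B})$. By Eq. (18), the probability of no meeting up to $u$ together with $H_\alpha\le H_\beta\le2s$ is $e_uO(\varepsilon^2)+O(L^{-B})$.

Inclusion-exclusion, with $e_u-e_s=e_uO(\varepsilon)+O(L^{-B})$, now gives

$$e_{2s}=e_s\Big[1-\binom n2\frac{\ln2}{L}+O(\varepsilon^2)\Big]+O(L^{-B}). \tag{19}$$

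For large $B$ the lower bound absorbs the last term. Multiplying over $s=2^j$ and using monotonicity proves Eq. (6).

### D. Moments and Survival of Basins

Consider $k$ depths $s_l\le T$ and $k$ sites $x_{i(l)}$, among which each of $x_1,\dots,x_n$ occurs. Let $r=\min(\lfloor\sqrt T\rfloor,s_1,\dots,s_k)$. We claim that

$$\Big\langle\prod_{l=1}^kN_{s_l}(x_{i(l)})\Big\rangle\le C\,\nu(T)^{k-n}e_r. \tag{20}$$

The product counts $k$-tuples of starting points whose paths end at the prescribed sites. Build these paths one at a time from independent walks $W^l$: path $l$ follows $W^l$ until it meets an earlier path, and then follows that path. We may sum over the positions of the $W^l$ at depth $0$ instead of their starting points.

The first path assigned to each $x_i$ meets no earlier path. These $n$ walks therefore end at the $x_i$ and avoid each other down to depth $r$. Every other $W^l$ meets some $W^{l'}$ with $l'<l$. Given all increments and the position of $W^{l'}$, the number of possible positions of $W^l$ is at most the number $R$ of sites visited by their difference up to depth $T$.

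Now $R\le r+R'$, where $R'$ counts the sites visited from depth $r$ on and is independent of the first $r$ increments. Ordering the first visits to $j$ sites gives $\langle R'^j\rangle\le j!\,\nu(T)^j$. Since $r\le C\nu(T)$, Hölder's inequality and a sum over the choices of $l'$ prove Eq. (20).

In particular $\langle N_r^k\rangle\le C\nu(r)^{k-1}$. Let $N_s$ be the size of a basin or of a finite union of basins. By Eq. (14) and Rosenthal's inequality, the conditional $2k$-th moment of $N_{s+r}-N_s$ is at most $C[(N_s\nu(r))^k+N_s\nu(r)^{2k-1}]$. Doob's inequality then gives, for every $k$,

$$\Pr\Big(\max_{v\le r}|N_{s+v}-N_s|\ge y\,\Big|\,\mathcal F_s\Big)\le C\,(\nu(r)/y)^k\qquad\text{if }N_s\le Cy. \tag{21}$$

Next we show that

$$p(s):=\Pr(N_s(0)>0)\le C/\nu(s). \tag{22}$$

For $d=1$ this follows from section IV-A, which derives the required formula independently. For $d\ge2$ we use the pairing argument of Bramson and Griffeath [7].

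The quantity $p(s)$ is the density of coalescing walks started from all sites. Tile the lattice by cubes of side $\ell\asymp p(s)^{-1/d}$ that contain at least two walks on average, and pair the walks within each cube. The pairs have density at least $p(s)/4$. By Eq. (17), each pair merges within $\ell^2$ steps with probability at least $c\,\ell^{2-d}\gamma(\ell^2)$. Hence

$$1/p(s+\ell^2)\ge1/p(s)+c\,\ell^2\gamma(\ell^2).$$

Iterate along $s_{j+1}=s_j+\ell_j^2$ from $s_0=0$, and let $s_j\le s<s_{j+1}$. If $s_j\ge s/2$, we get $1/p(s)\ge cs\gamma(s)$. Otherwise $1/p(s)\ge c\ell_j^d\ge cs$. This proves Eq. (22).

Basins are therefore finite, and the steady state exists. Splitting at depth $\lfloor s/2\rfloor$ and using Eq. (15) and NA, we obtain

$$\Pr\big(N_s(x_i)>0\text{ for all }i\big)\le e_{\lfloor s/2\rfloor}\,p(\lceil s/2\rceil)^n\le C\,(T/s)^C Z\qquad(1\le s\le T). \tag{23}$$

For $d=1$, the final bound is again read off from section IV-A.

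### E. Large Masses Are Not Built Early

Put $b_r=\nu(T)(r/T)^{1/4}$. Let $G(t_0)$ be the event that all $n$ basins are nonempty at depth $t_0$ and have size at most $b_{t_0}$ at all depths up to $t_0$. Fix $c_0>0$. If $t_0/T$ is small enough, then for every $k$,

$$\Pr\big(\min_im_{x_i}(t)\ge c_0M,\ G(t_0)\text{ fails}\big)\le C\,(t_0/T)^kZ. \tag{24}$$

To prove this, consider the depths $r=t_0,\lceil t_0/2\rceil,\dots,1$. Say that $r$ is *controlled* if all sizes up to depth $r$ are at most $b_r$. For large $T$, depth $1$ is controlled. At a controlled depth each basin has collected mass at most $rb_r<c_0M$. On the event in Eq. (24), all basins must therefore still be nonempty there.

So some $r$ in the list is controlled, with all basins nonempty, while the next larger one is not controlled. Some basin then grows by $cb_r$ within $r$ steps. By Eqs. (21) and (23), this has probability at most $C(T/r)^C(r/T)^{k'/4}Z$ for any $k'$. Summing over $r$ proves Eq. (24).

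Taking $t_0$ to be a small fixed multiple of $T$ also gives

$$\Pr\big(\min_im_{x_i}(t)\ge c_0M\big)\le CZ. \tag{25}$$

### F. Reduction to Two Statements

Let $F$ be smooth with compact support in $(0,\infty)^n$, and let $\mathbf m=(m_{x_i}(t))_{i\le n}$. In each dimension we prove two statements. The first is a weak limit,

$$Z^{-1}\langle F(\mathbf m/M)\rangle\to\int F\,d\mu_\zeta. \tag{26}$$

The second is a Fourier bound. For $\theta\in[-\pi,\pi]^n$, $K=M\max_i|\theta_i|$ and every $k$,

$$\big|\langle F(\mathbf m/M)e^{i\theta\cdot\mathbf m}\rangle\big|\le CZ\,(1+K)^{-k}. \tag{27}$$

Together they give Eq. (8). Indeed, for an integer vector $\mathbf v$,

$$\frac{M^n}ZF\Big(\frac{\mathbf v}M\Big)P_n(\mathbf v;t)=\int_{[-\pi M,\pi M]^n}\frac{d\xi}{(2\pi)^n}\,e^{-i\xi\cdot\mathbf v/M}\,Z^{-1}\Big\langle F\Big(\frac{\mathbf m}M\Big)e^{i\xi\cdot\mathbf m/M}\Big\rangle.$$

When $\mathbf v/M\to\mathbf a$, the integrand converges by Eq. (26) and is dominated by Eq. (27). So $\mu_\zeta$ has a smooth density $\Phi_n$, and Eq. (8) holds.

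By Eq. (25), only large $K$ matters in Eq. (27). Call a quantity *negligible* if it is $O(K^{-k})$ for every $k$. Set

$$\eta=K^{-1/100},\qquad t_0=\lfloor\eta^8T\rfloor,\qquad G=G(t_0). \tag{28}$$

Since $K\le CT^2$, we have $\eta\ge cT^{-1/50}$. By Eq. (24) we may restrict the average to $G$. By Eq. (23), $\Pr(G)\le CK^CZ$. On $G$, each basin has size at most $\eta^2\nu(T)$ up to depth $t_0$.

It suffices to find a stopping depth $\sigma\ge t_0$ and an event in $\mathcal F_\sigma$, called *success*, with two properties:

- **(a)** The probability of $G$, failure and $F(\mathbf m/M)\neq0$ is $Z$ times a negligible quantity.
- **(b)** On success, $\langle e^{i\theta'\cdot\mathbf m}|\mathcal F_\sigma\rangle$ is negligible, uniformly for $\max_i|\theta_i'-\theta_i|\le K/(4nM)$.

To see this, write $F$ as a Fourier integral on the success event. Frequencies above $K/(4n)$ have negligible weight, and (b) handles the others.

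Let $\|\cdot\|$ denote distance to $2\pi\mathbb Z$, and put $\theta_0=\theta_0'=0$. Call two indices $i,j$ *separated* if $\|\theta_i-\theta_j\|\ge K/(nM)$. In that case $\|\theta'_i-\theta'_j\|\ge K/(2nM)$.

## IV. Joint Distribution in One Dimension

### A. The Scaling Limit

Let $Y^j_s$ be the rightmost site at depth $s$ whose path ends at or to the left of $j$. Then $Y^j_{s+1}=Y^j_s-\omega$, where $\omega$ is the step of the arrow leaving site $Y_s^j$ at depth $s+1$. So $Y^0,\dots,Y^n$ are coalescing walks started at $0,\dots,n$, and $N_s(i)=Y^i_s-Y^{i-1}_s$.

Reflect and shift these walks so that their steps are $0$ or $1$ and they again start at $0,\dots,n$. By the product formula for vicious walkers [17], they reach $y_0<\dots<y_n$ at time $s$ without meeting with probability

$$2^{-(n+1)s}\,\Delta(\mathbf y)\prod_{j=0}^n\frac{(s+j)!}{y_j!\,(s+n-y_j)!},\qquad \Delta(\mathbf y)=\prod_{i<j}(y_j-y_i). \tag{29}$$

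This is $(4/s)^{n(n+1)/2}(1+o(1))\,\Delta(\mathbf y)$ times a product of binomial probabilities. Its total mass is therefore of order $s^{-n(n+1)/4}$, which gives Eqs. (22) and (23) in $d=1$.

Take $s=\lfloor\varepsilon T\rfloor$, center the positions and divide them by $\sqrt T$. By the central limit theorem, the measure (29) divided by $Z$ converges weakly to the density

$$\psi_\varepsilon(\mathbf u)=(4/\varepsilon)^{n(n+1)/2}\,\Delta(\mathbf u)\prod_{j=0}^n\sqrt{\frac2{\pi\varepsilon}}\,e^{-2u_j^2/\varepsilon},\qquad u_0<\dots<u_n. \tag{30}$$

Let $\mathcal N$ be the $\sigma$-finite measure on $n+1$ paths $B^j$ issued from $0$ with the following description. On paths that have not met by time $\varepsilon$, the positions at that time have density $\psi_\varepsilon$. Afterwards they move as coalescing Brownian motions of variance $1/4$ per unit time. On $[0,\varepsilon]$ they follow Dyson's nonintersecting Brownian motion, weighted by a constant times $1/\Delta(B_\varepsilon)$. These prescriptions are consistent in $\varepsilon$, since Dyson's motion is the Doob transform by $\Delta$.

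Define $\mu_\zeta$ as the image of $\mathcal N$ under the areas

$$a_i=\int_0^\zeta(B^i_s-B^{i-1}_s)\,ds .$$

Let $\mathbf m^\varepsilon$ be the mass collected from depth $\lfloor\varepsilon T\rfloor$ on. On $G(\lfloor\varepsilon T\rfloor)$ it differs from $\mathbf m$ by at most $C\varepsilon M$. So Eqs. (24) and (25) give

$$|\langle F(\mathbf m/M)\rangle-\langle F(\mathbf m^\varepsilon/M)\rangle|\le C\varepsilon Z .$$

By Eq. (30) and Donsker's theorem, $Z^{-1}\langle F(\mathbf m^\varepsilon/M)\rangle$ converges to $\mathcal N[F(\mathbf a^\varepsilon)]$, where $\mathbf a^\varepsilon$ denotes the areas after time $\varepsilon$. This includes $\zeta=\infty$, because the meeting times converge jointly with the paths and are finite.

As $\varepsilon\downarrow0$ the events $\{\min_ia_i^\varepsilon>c_0\}$ increase, and their $\mathcal N$-measures stay bounded by Eq. (25). Dominated convergence proves Eq. (26).

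### B. The Fourier Bound

Let $w_0=\lceil\eta^5\sqrt T\rceil$. Let $\sigma$ be the first depth in $[t_0,2t_0]$ at which all $n$ gaps are at least $w_0$. Success means that such a depth exists.

A gap smaller than $w_0$ closes within $w_0^2$ steps with probability at least $c$. Given $\mathcal F_{t_0}$, failure with all basins nonempty at depth $2t_0$ thus has probability at most $Ce^{-c/\eta^2}$. Eq. (24) at depth $2t_0$ covers the case of an empty basin. This proves (a).

On success, the walks meet during the next $\ell=\lfloor\eta^{11}T\rfloor$ steps with probability at most $Ce^{-c/\eta}$. So we may replace them by independent walks during these steps.

Some neighboring indices $j,j+1$ are separated, since the sequence $\theta_0,\theta_1,\dots$ must reach $\pm K/M$ within $n$ steps. Condition on the other walks, on the position of $Y^j$ at depth $\sigma+\ell$, and on everything deeper. Then $e^{i\theta'\cdot\mathbf m}$ is a fixed phase times $\exp(i\vartheta\sum_sY^j_s)$. Here the sum runs over the $\ell$ steps, and $\vartheta\in[-\pi,\pi]$ is congruent to $\theta_j'-\theta_{j+1}'$.

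Put $w=\max(1,\lfloor\min(\ell/2,1/|\vartheta|)\rfloor)$. Form at least $\ell/4$ disjoint pairs of steps, the two steps of each pair being $w$ apart. Condition further on the sum of each pair and on the unpaired steps.

Each pair is unequal with probability $1/2$. Its two orders are then equally likely and give values of $\sum_sY_s^j$ that differ by $w$. Such a pair contributes a factor of modulus $|\cos(\vartheta w/2)|$. The conditional average is therefore bounded in modulus by

$$\exp\big[-c\,\ell\min(1,\ell^2\vartheta^2)\big]\le\exp\big[-c\min(\eta^{11}K^{2/3},\eta^{33}K^2)\big].$$

We used $K\le\pi T^{3/2}$ and $|\vartheta|\ge K/(2nM)$. This proves (b).

### C. Positivity of the Scaling Function

Fix $\mathbf a$ and a finite $\zeta'<\zeta$. Choose piecewise linear paths that enclose the areas $\mathbf a$, with gaps positive on $(0,\zeta')$ and zero afterwards. Let $J=[\zeta'/3,\zeta'/2]$, and let $2\delta$ be their smallest gap on $J$.

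By the support theorem for Brownian motion, for every $\delta'>0$ the measure $\mathcal N$ charges the set $\Omega$ of paths with gaps above $\delta$ on $J$ and areas within $\delta'$ of $\mathbf a$.

Let $\chi\ge0$ be smooth, supported in $J$, with integral $1$. Add $(v_1+\dots+v_j)\chi$ to $B^j$ for each $j$. For $\mathbf v$ in a small ball $V$ depending only on $\delta$ and $\chi$, this creates no meeting on $\Omega$ and shifts the areas by exactly $\mathbf v$. By the Cameron–Martin theorem, the shift has a positive density $\Xi_{\mathbf v}$ that is continuous in $\mathbf v$.

Take $\delta'$ less than half the radius of $V$, and average over $\mathbf v\in V$. For every sufficiently small ball $U$ around $\mathbf a$ we get

$$\mu_\zeta(U)\ge\frac{|U|}{|V|}\,\mathcal N\big[\min_{V}\Xi_{\mathbf v};\,\Omega\big].$$

Hence $\Phi_n(\mathbf a;\zeta)>0$. Finally $Z/M^n=M^{-n-n(n+1)/6}$, which is Eq. (9).

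## V. Joint Distribution in Two and Higher Dimensions

### A. Factorization

For $\lambda>0$ define $\phi_\lambda(m)=1-e^{-\lambda m/M}$ and $\rho_\lambda(t)=\langle\phi_\lambda(m_0(t))\rangle$. The function $\rho_\lambda$ increases with $t$. It is at most $\lambda T/M+p(T)\le C/\nu(T)$. By Eq. (20), $\langle m^2(t)\rangle\le Ct^2\nu(t)$, so $\rho_\lambda(\delta T)\ge\lambda\delta T/(2M)$ for small $\delta$. Thus $\rho_\lambda(t)\asymp1/\nu(T)$ for $t\ge\delta T$.

We show that, uniformly for such $t$,

$$\Big\langle\prod_i\phi_{\lambda_i}(m_{x_i}(t))\Big\rangle\simeq e_T\prod_i\rho_{\lambda_i}(t). \tag{31}$$

The method is related to the rate equation method of [18, 12].

Split the masses by Eq. (14) at depth $h=\lfloor T/\sqrt{\ln T}\rfloor$. Write $\phi^i_y=\phi_{\lambda_i}(m'_y(t-h))$ and $\rho_i=\langle\phi^i_y\rangle\simeq\rho_{\lambda_i}(t)$. Let $V_i=\sum_{y\in A_h(x_i)}\phi^i_y$. Then

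$$V_i-\sum_{y\ne y'\in A_h(x_i)}\phi^i_y\phi^i_{y'}\le\phi_{\lambda_i}(m_{x_i}(t))\le V_i+\lambda_i\,m_{x_i}(h)/M .$$

Multiply over $i$ and apply Eq. (16) given $\mathcal F_h$, followed by Eq. (20). The pair terms change the average by at most $Ce_{\lfloor\sqrt h\rfloor}\,\nu(h)/\nu(T)^{n+1}$. The terms containing $m_{x_i}(h)$ change it by at most $C(h/T)(e_{\lfloor\sqrt h\rfloor}+h^{-1/2})/\nu(T)^n$. By Eq. (6), both are $o(Z)$.

It remains to evaluate

$$\Big\langle\prod_iV_i\Big\rangle=e_h\prod_i\rho_i-\sum_{\mathbf y}Q_h(\mathbf y)\,\Theta(\mathbf y),\qquad \Theta(\mathbf y)=\prod_i\rho_i-\Big\langle\prod_i\phi^i_{y_i}\Big\rangle .$$

For distinct $y_i$, Eq. (16) gives $\Theta\ge0$. We may therefore bound the sum from above by dropping the non-collision constraint in the last $\lceil h/2\rceil$ steps.

Let $\tilde q$ be the law of the displacement over these steps. Then $\tilde q_{\max}\le Ch^{-d/2}=o(\rho_i)$. For any sites $z_i$, put $S_i=\sum_y\tilde q(y-z_i)\phi^i_y$. By NA, its variance is at most $\tilde q_{\max}\rho_i=o(\rho_i^2)$. So $S_i/\rho_i\to1$ in probability, and uniformly in $\mathbf z$,

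$$\sum_{\mathbf y\text{ distinct}}\Theta(\mathbf y)\prod_i\tilde q(y_i-z_i)\le\prod_i\rho_i-\Big\langle\prod_i(S_i-n\tilde q_{\max})_+\Big\rangle\le o\Big(\prod_i\rho_i\Big).$$

Hence $\sum Q_h\Theta=o(e_{\lfloor h/2\rfloor}\prod_i\rho_i)$. Since $e_{\lfloor h/2\rfloor}\simeq e_h\simeq e_T$, Eq. (31) follows.

### B. The Scaling Function and the Moments

Averaging Eq. (1) over one layer of arrows gives

$$1-\rho_\lambda(t+1)=e^{-\lambda/M}\Big\langle\prod_y\big[1-q(-y)\phi_\lambda(m_y(t))\big]\Big\rangle .$$

Expand the product. By Eq. (16), the terms of third and higher order are $O(\nu(T)^{-3})=o(1/M)$. For the second order terms we use Eq. (31) and the identity

$$\sum_{y\ne y'}q(-y)q(-y')\,e_T(y,y')=\gamma(T+1),$$

where $e_T(y,y')$ is the non-collision probability from $y$ and $y'$. Uniformly for $t\ge\delta T$, this gives

$$\rho_\lambda(t+1)-\rho_\lambda(t)=\frac\lambda M-\frac{\gamma(T)}2\rho_\lambda(t)^2+o\Big(\frac1M\Big). \tag{32}$$

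By Eq. (7), $R=(M/T)\rho_\lambda$ obeys $dR/d\zeta=\lambda-R^2+o(1)$, with $0\le R\le\lambda\delta$ at $\zeta=\delta$. Letting $T\to\infty$ and then $\delta\to0$, we obtain

$$\frac MT\rho_\lambda(t)\to R(\lambda,\zeta)=\sqrt\lambda\,\tanh(\zeta\sqrt\lambda). \tag{33}$$

This has the form of the mean field solution in [4], with reaction rate $\gamma(T)/2$. It extends to $\zeta=\infty$, because $0\le\rho_\lambda(\infty)-\rho_\lambda(t)\le p(t)$ and Eq. (22) applies.

The expansion $\tanh z=2z\sum_j(z^2+k_j^2)^{-1}$ shows that

$$R(\lambda,\zeta)=\int_0^\infty(1-e^{-\lambda a})\,g(a,\zeta)\,da ,$$

with $g$ as in Eq. (10).

Now weight the law of $\mathbf m/M$ by $Z^{-1}\prod_i(1-e^{-a_i})$. By Eqs. (31) and (33), the Laplace transform of this finite measure converges to $\prod_i[R(\lambda_i+1,\zeta)-R(\lambda_i,\zeta)]$ for all $\lambda_i\ge0$. By the continuity theorem, the measure converges weakly on $[0,\infty)^n$ to $\prod_i(1-e^{-a_i})g(a_i,\zeta)\,da_i$. This proves Eq. (26).

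For $t=T$, Eq. (20) bounds $Z^{-1}\langle\prod_i(m_{x_i}/M)^{l_i}\rangle$ for all $l_i\ge1$. So these moments converge too. Integrating $a^{l}g(a,1)$ gives Eq. (13).

For $n=1$, weak convergence also gives the tail estimate

$$\Pr(m_0(t)\ge aM)\simeq\frac TM(\pi a)^{-1/2}\qquad\text{when }t/T\to\infty. \tag{34}$$

### C. A Depth at Which the Basin Has a Large Boundary

To prove Eq. (27), we find a depth at which many independent heavy masses can either enter a basin or miss it.

Link two indices in $\{0,\dots,n\}$ if they are not separated. Let $S$ be the complement of the connected component of $0$. It contains the index that maximizes $|\theta_i|$, and every $i\in S$ is separated from every $j\notin S$. Put $A_s=\bigcup_{i\in S}A_s(x_i)$ and $N_s=|A_s|$.

For a finite set $A$, let $\pi^{(h)}_y$ be the probability that a $q$-walk from $y$ is in $A$ after $h$ steps. We measure the boundary of $A$ by

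$$B_h(A)=\sum_y\pi_y^{(h)}(1-\pi_y^{(h)}).$$

For $h=1$ this equals the conditional variance of $N_{s+1}$ when $A=A_s$. For general $h$,

$$\mathrm{Var}(N_{s+h}|\mathcal F_s)\le C\nu(h)B_h(A_s). \tag{35}$$

To see this, place unit masses at depth $s+h$ and let them move without injection. Let $\tilde m_y(j)$ be the masses after $j$ steps. Then $\sum_y\tilde m_y(j)\pi^{(h-j)}_y$ is a martingale that runs from $N_s$ to $N_{s+h}$. Its increment from $j$ to $j+1$ has variance

$$\langle N_j(0)^2\rangle\sum_y\big[(\pi_y^{(h-j-1)})^2-(\pi_y^{(h-j)})^2\big].$$

The prefactor is at most $C\nu(h)$, and the sums telescope to $B_h(A_s)$.

We now choose $h$ (unrelated to that of section V-A). Take $h=\lfloor T^{1/20}\rfloor$ if $d=2$ and $K<(\ln T)^{100}$. Take $h=1$ otherwise. In both cases $\nu(h)/h\le C\nu(T)/(\eta T)$.

Put $t_1=\min(t,\lfloor T/\eta\rfloor)$. Let $\sigma$ be the first $s\in[t_0,t_1-2t_0]$ such that

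$$B_h(A_s)\ge b:=\eta^7\nu(T).$$

If there is none, set $\sigma=t_1-2t_0$ and declare failure. When $h>1$, we also declare failure if some $N_\sigma(x_i)$ exceeds $T^{21/20}$. Given $\mathcal F_{t_0}$, on $G$, this second possibility has probability $O(T^{-1/20})$ by the martingale maximal inequality. That is negligible, since then $K<(\ln T)^{100}$.

We verify (a), conditioning on $\mathcal F_{t_0}$ and working on $G$. Let $v_s=B_1(A_s)$. Applying Eq. (35) in blocks of length $h$ gives, for every $s\ge t_0$,

$$\Big\langle\sum_{s\le r<\sigma}v_r\,\Big|\,\mathcal F_s\Big\rangle\le C(t_1/h+1)\,\nu(h)\,b\le\bar V:=C\eta^5\nu(T)^2 .$$

Ordering the indices in the $k$-th power shows that $\langle(\sum_{t_0\le r<\sigma}v_r)^k|\mathcal F_{t_0}\rangle\le k!\,\bar V^k$.

Each increment of $N$ is a centered sum of independent Bernoulli variables, so its conditional $2k$-th moment is at most $C(v_r^k+v_r)$. Burkholder's inequality [19] bounds the $2k$-th moment of the maximum of a martingale by a constant times two terms: the $k$-th moment of the summed conditional variances, and the summed $2k$-th moments of the increments. Since $\bar V\ge1$, it gives

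$$\Pr\Big(\max_{t_0\le s\le\sigma}|N_s-N_{t_0}|>\eta^2\nu(T)\,\Big|\,\mathcal F_{t_0}\Big)\le C\eta^k .$$

Suppose the boundary never reaches $b$. Eq. (21) controls the remaining $2t_0$ steps in the same way. Up to a negligible probability, $N_s\le C\eta^2\nu(T)$ for all $s\le t_1$. The mass collected by depth $t_1$ is then at most $C\eta M$.

For $F(\mathbf m/M)$ to be nonzero we would now need $t>t_1$ and $A_{t_1}\neq\emptyset$, with total mass at most $CM$. The mass bound allows at most $CT$ depths with $N_s>\nu(T)$. From any other depth, Eq. (22) shows that the union dies within $C'T$ steps with conditional probability at least $1/2$. It would have to survive $c/\eta$ successive such trials. This has probability at most $2^{-c/\eta}$, which proves (a).

### D. Cancellation of the Phase

Condition on $\mathcal F_\sigma$ and assume success. Let $m'_y$ be the masses at depth $\sigma+h$. Their age $t'=t-\sigma-h$ is at least $t_0$.

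Let $\pi_{y,i}$ be the probability that a walk from $y$ is in $A_\sigma(x_i)$ after $h$ steps, and put $\pi_{y,0}=1-\sum_{i\ge1}\pi_{y,i}$. Since

$$B_h(A_\sigma)=\sum_y\sum_{i\in S,\,j\notin S}\pi_{y,i}\pi_{y,j},$$

there is a separated pair $i,j$ whose weights $w_y=\pi_{y,i}\pi_{y,j}$ satisfy $\sum_yw_y\ge b/(n+1)^2$. Put $\vartheta=\theta'_i-\theta'_j$.

*The case $h=1$.* Given the $m'_y$, the arrows leaving depth $\sigma+1$ are independent. Averaging over them gives a quantity of modulus

$$\prod_y\Big|\sum_{l=0}^n\pi_{y,l}\,e^{i\theta'_lm'_y}\Big|\le\exp\Big[-\sum_yw_y(1-\cos\vartheta m'_y)\Big]. \tag{36}$$

Fix a large constant $M_0$. Set $M'=1/\|\vartheta\|$ if this exceeds $M_0$, and $M'=1$ otherwise. Then $1-\cos\vartheta m\ge c$ for integers $m\in[M',2M')$. We claim that

$$\Pr(m'\ge M')\ge cK^{1/3}/\nu(T),\qquad \Pr(m'\ge2M')\le(1-c)\Pr(m'\ge M'). \tag{37}$$

For $M'=1$ this follows from $K\le CT^2$ and $\Pr(m'=1)\ge\prod_y(1-q(y))>0$.

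Otherwise, let $T'$ be the time scale attached to $M'$ by Eq. (7). We have $M'\le2nM/K$, and $M$ is regularly varying in $T$ with index $2$. Hence $T'\le CTK^{-1/3}$ and $T'/M'\ge cK^{1/3}T/M$. In particular $t'/T'$ is large, so Eq. (34) at scale $T'$ gives Eq. (37).

Let $X_l=\sum_yw_y\mathbf 1\{m'_y\ge lM'\}$ for $l=1,2$. By Eq. (37),

$$\langle X_1\rangle\ge c\eta^7K^{1/3}\ge cK^{1/4},\qquad \langle X_2\rangle\le(1-c)\langle X_1\rangle .$$

Each $X_l$ is a sum of NA variables with values in $[0,1]$. Chernoff's inequality gives $X_1-X_2\ge cK^{1/4}$, except with probability $Ce^{-cK^{1/4}}$. The sum in the exponent of Eq. (36) is at least $c(X_1-X_2)$. So the average of Eq. (36) is negligible.

*The case $h>1$.* Here $d=2$ and $K<(\ln T)^{100}$, so every negative power of $T$ is negligible. At most $CT^{23/20}$ sites at depth $\sigma+h$ can reach the basins. Call such a site *heavy* if $m'_y>T^{3/2}$, and *light* otherwise. Eq. (22) with $s=\lfloor T^{3/4}\rfloor$ gives

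$$\langle\min(m',T^{3/2})\rangle\le s+T^{3/2}p(s)\le CT^{3/4}\ln T .$$

The light sites therefore carry mean total mass at most $CT^{19/10}\ln T$. The mass injected into the basins during the $h$ layers is at most $CT^{6/5}$. Since $|\theta'_l|\le2K/M$, both contributions can be dropped from the phase with negligible error.

By Eq. (16), the probability that two heavy sites lie within distance $Ch$ of each other is at most

$$CT^{23/20}h^2\,(T^{-3/4}\ln T)^2\le CT^{-1/4}\ln^2T .$$

When there is no such pair, the $h$-step paths of the heavy sites use disjoint sets of arrows and are independent. So Eq. (36) holds with $y$ restricted to heavy sites.

Finally $M'\ge M/(4K)>T^{3/2}$, so only heavy sites contribute to $X_1-X_2$. The argument for $h=1$ now applies unchanged. This proves (b), and hence Eq. (8).

Eqs. (11) and (12) follow by inserting $T=\sqrt{2M/\gamma(T)}$ and Eqs. (5) and (6).

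## VI. Summary and Conclusion

We have obtained the pointwise asymptotics of the $n$-site mass distribution of the Takayasu model for every $n$ and $d$, without a scaling hypothesis. The departure from self-similarity comes from the requirement that $n$ basins stay apart. That requirement costs a power of the mass in one dimension, a power of its logarithm in two, and a constant factor above two. The upper critical dimension found in [3] from the variance thus governs the entire hierarchy of distributions.

The proofs concern parallel dynamics with instantaneous coalescence. They do not cover the finite reaction rate variant simulated in [4], and we have not estimated corrections to the leading terms. In one dimension we treated consecutive sites, and the scaling function is given by a Brownian representation rather than in closed form. It would be interesting to use that representation to derive the logarithms seen numerically in the higher moments of [10].

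## References

1. H. Takayasu, I. Nishikawa and H. Tasaki, Phys. Rev. A **37**, 3110 (1988); H. Takayasu, Phys. Rev. Lett. **63**, 2563 (1989); G. Huber, Physica A **170**, 463 (1991).
2. D. Dhar and R. Ramaswamy, Phys. Rev. Lett. **63**, 1659 (1989); D. Dhar, arXiv:cond-mat/9909009.
3. R. Rajesh and S. N. Majumdar, Phys. Rev. E **62**, 3186 (2000).
4. C. Connaughton, R. Rajesh and O. Zaboronski, Phys. Rev. Lett. **94**, 194503 (2005); Physica D **222**, 97 (2006).
5. M. R. Swift, F. Colaiori, A. Flammini, A. Maritan, A. Giacometti and J. R. Banavar, Phys. Rev. Lett. **79**, 3278 (1997).
6. S. Sawyer, J. Appl. Probab. **16**, 482 (1979).
7. M. Bramson and D. Griffeath, Z. Wahrsch. Verw. Gebiete **53**, 183 (1980).
8. M. Bramson, J. T. Cox and J.-F. Le Gall, Ann. Probab. **29**, 1001 (2001).
9. R. Durrett and S. Moseley, Ann. Appl. Probab. **25**, 104 (2015).
10. P. Welinder, G. Pruessner and K. Christensen, arXiv:cond-mat/0702684.
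11. R. Munasinghe, R. Rajesh, R. Tribe and O. Zaboronski, Commun. Math. Phys. **268**, 717 (2006).
12. J. Lukins, R. Tribe and O. Zaboronski, arXiv:1707.06250.
13. K. Joag-Dev and F. Proschan, Ann. Statist. **11**, 286 (1983).
14. Q.-M. Shao, J. Theoret. Probab. **13**, 343 (2000).
15. J. T. Cox, M. Merle and E. Perkins, Electron. J. Probab. **15**, 1190 (2010).
16. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
17. A. J. Guttmann, A. L. Owczarek and X. G. Viennot, J. Phys. A **31**, 8123 (1998). For the diffusive limit, see M. Katori and H. Tanemura, arXiv:cond-mat/0203549.
18. J. van den Berg and H. Kesten, Ann. Probab. **28**, 303 (2000).
19. D. L. Burkholder, Ann. Probab. **1**, 19 (1973).
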